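\documentclass[preprint, aps]{revtex4}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Threshold temperature in the $\beta$-FPU lattice. \\
Breathers as the source of mean-square instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two linked questions are treated for the $\beta$-FPU lattice of $N$ oscillators with Langevin baths at its ends. The first concerns the reduction, proposed by Astakhova, Likhachev and Vinogradov, of the non-equilibrium process at a small temperature difference $\Delta T$ to a harmonic lattice with random rigidities. Their simulations suggested a threshold temperature $T_{\rm thr}\sim N^{-3}$. We prove that the reduction holds in mean square for $T\le\exp(-C\,3^{N/2})$, with an absolute constant $C$. The second question is what happens at higher temperatures. We prove that for large $N$ an unstable discrete breather makes the reduced lattice unstable in mean square at every $T\ge\exp(-3^{N/2}/72)$. The mean-square threshold is therefore doubly exponentially small: $\ln\ln(1/T_{\rm thr})=\frac12N\ln3+O(1)$. The same law holds for every moment of order $p>1$, and above the threshold the growth rate of these moments is of order $T^{1/3}$ at fixed $N$. In the nonlinear lattice the mean square of the non-equilibrium process is proportional to $\Delta T$ below the threshold, and is at least $(\Delta T)^{1/2+O(1/N)}$ above it.
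\end{abstract}

\maketitle

\section{Introduction}

The Fermi--Pasta--Ulam (FPU) lattice between two heat baths is a basic model of heat conduction in one dimension (see the reviews \cite{Lep03,Lep26}). At a small temperature difference the heat flux is hidden by thermal noise. It is then natural to drive two copies of the lattice by the same noise and to study their difference.

Astakhova, Likhachev and Vinogradov \cite{Ast11} developed this approach for the $\beta$-FPU lattice. They wrote the dynamics as an equilibrium process ${\bf x}^0$ plus a non-equilibrium process ${\bf x}^1$. Assuming ${\bf x}^1\sim\sqrt{\Delta T}$, they reduced the latter to a harmonic lattice with random time-dependent rigidities. In their simulations the correlator $\av{[x^1_1]^2}$ was linear in $\Delta T$ at low temperature, but not at high temperature. They located a threshold from the damping of perturbations and fitted it by $T_{\rm thr}\approx6\cdot10^2N^{-3}$. A separate part of their paper dealt with solitons and breathers.

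Rigorous results on the convergence of anharmonic chains to a steady state at fixed $N$ are well established \cite{Rey02,Cun18}. The dependence on $N$ is understood for harmonic chains, whose relaxation rate is $N^{-3}$ \cite{Bec21}, and for weak perturbations of them \cite{Men20}. The strongest result of this kind that we know is due to Lu \cite{Lu26}. He proves that two copies of a pinned chain approach each other at the rate $cN^{-3}$ if the Hessian of the anharmonic part is everywhere smaller than a constant times $N^{-3}$. The quartic potential satisfies no such bound, although replacing the Hessian by its thermal value of order $T$ would again suggest $T_{\rm thr}\sim N^{-3}$. For a single quartic oscillator with weak friction and noise, Baxendale \cite{Bax26} proved that the almost sure Lyapunov exponent is positive.

Mean values of growing perturbations are governed by moment Lyapunov exponents \cite{Arn84,Bax88}, which are sensitive to rare trajectories. Tailleur and Kurchan found numerically that the most unstable trajectories of the isolated FPU lattice carry chaotic breathers \cite{Tai07,Laf13}. Hairer and Mattingly showed that breathers slow down the dissipation in strongly pinned chains \cite{Hai09}. We know of no earlier rigorous determination of the mean-square threshold for the FPU lattice with heat baths.

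Here this threshold is determined up to a constant factor in $\ln(1/T_{\rm thr})$. It lies below every power of $N$, and the two subjects of \cite{Ast11} turn out to be connected. A large site-centered breather in the middle of the lattice has exactly one unstable direction, with some exponent $\lambda$. The lattice stays near it for a time $t$ with probability about $e^{-\lambda t}$, while the square of a perturbation grows as $e^{2\lambda t}$. The baths hardly disturb this balance, because the breather amplitude is roughly cubed from one site to the next. The main work is to prove this for all times, with noise that acts only on the two end particles.

Section~\ref{sec:small} states the results and proves the bounds below the threshold. Section~\ref{sec:breath} proves the instability above it. The dissipation estimate, the breather solution and a controllability estimate are derived in the Appendices.

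\section{The $\beta$-FPU lattice at small temperature gradients}
\label{sec:small}

\subsection{Equilibrium and non-equilibrium processes}

We take $N$ oscillators with fixed ends, $x_0=x_{N+1}=0$. Put $y_i=(Dx)_i=x_i-x_{i-1}$ for $1\le i\le N+1$, and $v_i=\dot x_i$. The energy is
\[
H=\sum_i\frac{v_i^2}{2}+\sum_i\left(\frac{y_i^2}{2}+\frac{y_i^4}{4}\right).
\]
Let $\gamma_1=\gamma_N=1$, $\gamma_i=0$ otherwise, and $\Gamma={\rm diag}(\gamma_i)$. With independent standard Wiener processes $B_1,B_N,\widetilde B$, the total process obeys
\begin{equation}\label{sde}
\ddot x_i=y_{i+1}+y_{i+1}^3-y_i-y_i^3+\gamma_i\big(-\dot x_i+\sqrt{2T}\,\dot B_i\big)
+\delta_{i1}\sqrt{2\Delta T}\,\dot{\widetilde B}.
\end{equation}
The baths have temperatures $T+\Delta T$ and $T$, and we assume $\Delta T\le T$. The equilibrium process ${\bf x}^0$ solves \eqref{sde} without the last term. Both processes start from the same point, drawn from the Gibbs distribution at temperature $T$. We write $X=(x,v)$ and $X^0$ for their phase points, $H$ and $H^0$ for their energies, and $X^1=X-X^0$. The norm is $\|X\|^2=|Dx|^2+|v|^2$, and $\av{\cdot}$ is the expectation.

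Subtraction gives the exact equation
\begin{equation}\label{diff}
\ddot x^1=-D^{\top}\hat g\,Dx^1-\Gamma\dot x^1+\sqrt{2\Delta T}\,e_1\dot{\widetilde B},
\qquad \hat g_i=1+y_i^2+y_iy_i^0+(y_i^0)^2 .
\end{equation}
The reduced lattice of \cite{Ast11} is obtained by replacing $\hat g_i$ with $g_i=1+3(y^0_i)^2$. Its solution with zero initial data is denoted $X^{\rm lin}$. Let $\widehat\Phi(t,s)$ and $\Phi(t,s)$ be the propagators of the homogeneous equations with rigidities $\hat g$ and $g$. We study
\begin{equation}\label{defs}
\Lambda_p=\limsup_{t\to\infty}\frac1t\ln\av{\|\Phi(t,0)\|^p},\qquad
S(\Delta T)=\liminf_{t\to\infty}\frac1t\int_0^t\av{[x^1_1(s)]^2}ds .
\end{equation}
The sign of $\Lambda_2$ decides the mean-square stability of the reduced lattice. The quantity $S$ is the long-time value of the correlator used in \cite{Ast11}.

Below, $c$ and $C$ are positive absolute constants that may change from line to line. The constants $c'$ and $C'$ may depend on $N$, $T$ and $p$, but not on time or on $\Delta T$. Throughout, $N$ exceeds an absolute constant $N_0$.

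\subsection{Threshold temperature}

Put
\[
T_*=\exp(-C\,3^{N/2}),\qquad T^*=\exp(-3^{N/2}/72),
\]
with a sufficiently large $C$.

\begin{theorem}\label{th1}
(a) If $p\ge1$ and $T\le T_*/p$, then $\Lambda_p\le-cpN^{-7}$.

(b) If $p\ge1+C/N$ and $T\ge T^*$, then
\[
c\,(p-1)\,T^{1/3}\exp(3^{N/2}/27)\le\Lambda_p\le p^{4/3}\,T^{1/3}\exp(C\,3^{N/2}).
\]
\end{theorem}

Hence, for each fixed $p>1$ and in particular for $p=2$, every temperature at which $\Lambda_p$ changes sign satisfies
\begin{equation}\label{law}
\ln\ln\frac1{T_{\rm thr}}=\frac N2\ln3+O(1),\qquad N\to\infty .
\end{equation}
The same threshold appears in the nonlinear lattice.

\begin{theorem}\label{th2}
(a) If $T\le T_*$, then $\sup_t\av{\|X^1(t)-X^{\rm lin}(t)\|^2}\le C'(\Delta T)^2$, and $S(\Delta T)/\Delta T$ has a finite positive limit as $\Delta T\to0$.

(b) If $T\ge T^*$, then $S(\Delta T)\ge(\Delta T)^{1/2+C/N}$ for all sufficiently small $\Delta T>0$.
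\end{theorem}

\subsection{Fluctuations of the time-integrated energy}

Let $W(t)\in\mathbb R^2$ be the time integral of the random forces in \eqref{sde}. Let $O(s)$ be the square of the oscillation of $W$ on $[s-1,s+1]\cap[0,\infty)$. The next lemma, proved in Appendix~\ref{app:diss}, says that energy cannot stay in the lattice without being seen at its ends.

\begin{lemma}\label{lem:diss}
Let $\eta=\exp(-C\,3^{N/2})$. For any initial state, almost surely and for all $t\ge0$,
\[
\eta\int_0^tH\,ds\le\int_0^{t+1}\big(v_1^2+v_N^2+O\big)\,ds .
\]
\end{lemma}

\begin{lemma}\label{lem:exp}
Let $\theta=c/T$. Then $\sup_t\av{e^{\theta H(t)}}\le C'$, and for $0\le b\le\theta\eta/2$ and $s\le t$,
\begin{equation}\label{expmom}
\av{\exp\Big(b\int_s^tH\,du\Big)}\le C'\exp\big(CbT\eta^{-1}(t-s)\big).
\end{equation}
The same holds for $H^0$.
\end{lemma}

{\it Proof.} We start from the exponential Lyapunov function, as in \cite{Rey02,Cun18}. Put $I(t)=\int_0^t(v_1^2+v_N^2)\,ds$. It\^o's formula gives $dH=(2T+\Delta T)\,dt-dI+dM$, where the martingale $M$ has quadratic variation at most $4TI$. For $\theta\le1/(8T)$ the exponential supermartingale of $2\theta M$ yields
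\begin{equation}\label{super}
\av{e^{2\theta H(t)+\theta I(t)}}_X\le e^{2\theta H(X)+t},
\end{equation}
where the subscript denotes the initial state. Next, $\int_0^tO\,ds\le C\sum_{n\le t+1}(\osc_{[n,n+1]}W)^2$. These oscillations are independent and have Gaussian tails on the scale $\sqrt T$. So $\av{\exp(\theta\int_0^tO)}\le e^{C(t+1)}$ if $\theta T$ is small enough. Lemma~\ref{lem:diss} and the Cauchy--Schwarz inequality now give, with an absolute constant $C_1$,
\begin{equation}\label{joint}
\av{\exp\Big(\theta H(t+1)+\frac{\theta\eta}2\int_0^tH\,ds\Big)}_X\le e^{\theta H(X)+C_1(t+1)} .
\end{equation}

For $t\le1$ the bound on $\av{e^{\theta H(t)}}$ follows from \eqref{super}. For $t>1$ put $H_1=2(C_1+1)/(\theta\eta)$. Let $n$ be the last integer such that $H\le H_1$ at some moment of $[n,n+1]\cap[0,t-1]$. For each possible value of $n$, apply \eqref{joint} from the first moment after $n$ at which $H\le H_1$. The contribution of this value to $\av{e^{\theta H(t)}}$ is at most
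\[
\exp\big(\theta H_1+C_1(t-n)-(C_1+1)(t-n-2)\big)=C'e^{-(t-n)} .
\]
If no such $n$ exists, \eqref{joint} applied from time zero gives a contribution $C'e^{-t}$. Summation proves the first claim. The Markov property at time $s$ then gives \eqref{expmom} for $b=\theta\eta/2$, and Jensen's inequality gives it for smaller $b$. $\square$

\subsection{Dynamics of process ${\bf x}^1(t)$ below the threshold}

Let $\mathcal A_0$ be the generator of the damped lattice with unit rigidities. We need only the crude bound
\begin{equation}\label{harm}
\|e^{t\mathcal A_0}\|\le2e^{-\kappa t},\qquad\kappa=cN^{-7},
\end{equation}
which follows by Haraux's argument \cite{Har89}. The undamped frequencies $\pm2\sin\frac{\pi k}{2N+2}$ are separated by $cN^{-2}$. The squared first component of each normalized mode is at least $cN^{-3}$. Ingham's inequality \cite{Ing36} states that $\int_0^{t_1}|\sum c_ke^{i\omega_kt}|^2dt\ge ct_1\sum|c_k|^2$ if the gaps between the $\omega_k$ are at least $4\pi/t_1$. With $t_1=CN^2$, the undamped solution therefore has $\int_0^{t_1}v_1^2\,dt\ge ct_1N^{-3}\|X(0)\|^2$.

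The damped solution with the same initial data differs from it in norm by at most $\int|\Gamma v|\,dt$. Thus the damped solution satisfies $(1+t_1)^2\int_0^{t_1}|\Gamma v|^2dt\ge ct_1N^{-3}\|X(0)\|^2$. It loses a fraction $cN^{-5}$ of its energy in time $t_1$, which proves \eqref{harm}.

Write the generators of $\widehat\Phi$ and $\Phi$ as $\mathcal A_0+\widehat R$ and $\mathcal A_0+R$. Since $y_i^2\le2H$, we have $\|\widehat R\|\le2\max_i(\hat g_i-1)\le6(H+H^0)$. Gronwall's inequality gives
\begin{equation}\label{gron}
\|\widehat\Phi(t,s)\|\le2\exp\Big(-\kappa(t-s)+12\int_s^t(H+H^0)\,du\Big),
\end{equation}
and the same holds for $\Phi$ with $H$ replaced by $H^0$. If $T\le c\eta\min(\kappa,1/p)$, then \eqref{expmom} and the Cauchy--Schwarz inequality give
\begin{equation}\label{decay}
\av{\|\widehat\Phi(t,s)\|^p}+\av{\|\Phi(t,s)\|^p}\le C'e^{-p\kappa(t-s)/2}.
\end{equation}
This proves Theorem~\ref{th1}(a).

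For Theorem~\ref{th2}(a), choose the constant in $T_*$ so that \eqref{decay} holds with $p=24$. Let $Y$ be the Gaussian response of the lattice with unit rigidities to the force in \eqref{diff}. By \eqref{harm}, all its $L^p$ norms are at most $C'\sqrt{\Delta T}$. We have
\[
X^1(t)=Y(t)+\int_0^t\widehat\Phi(t,s)\widehat R\,Y\,ds,\qquad
X^1(t)-X^{\rm lin}(t)=\int_0^t\Phi(t,s)(\widehat R-R)X^1ds .
\]
H\"older's inequality in the first formula gives $\av{\|X^1\|^8}^{1/8}\le C'\sqrt{\Delta T}$. Since $\hat g_i-g_i=(y_i-y^0_i)(y_i+2y_i^0)$, we have $\|\widehat R-R\|\le C\|X^1\|\sqrt{H+H^0}$. H\"older's inequality with four factors in $L^8$ then bounds the $L^2$ norm of $X^1-X^{\rm lin}$ by $C'\Delta T$.

Finally, let $G(s)$ be the displacement of the first oscillator of the reduced lattice at time $s$ after it receives a unit kick at time zero. The process $X^0$ is stationary and independent of $\widetilde B$. Hence $\av{[x_1^{\rm lin}(t)]^2}=2\Delta T\int_0^t\av{G^2}ds$, and $S/\Delta T\to2\int_0^\infty\av{G^2}ds$. The limit is finite by \eqref{decay}, and positive because $\dot G(0)=1$. Theorem~\ref{th2}(a) is proved.

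Lemma~\ref{lem:exp} also gives the upper bound in Theorem~\ref{th1}(b). Use the norm $(\Omega^2|x|^2+|v|^2)^{1/2}$ with $\Omega\ge1$. Since $\|D^\top gD\|\le4+24\sqrt{H^0}$, the logarithm of this norm grows along the reduced lattice at a rate at most
\[
C\Omega+C\sqrt{H^0}/\Omega\le C\Omega+CH^0/\Omega^3 .
\]
For $T\ge T^*$ take $\Omega^3=CpT/\eta$ with large $C$. Then \eqref{expmom} gives $\Lambda_p\le Cp\,\Omega$, as required.

Typical trajectories behave differently. The virial identity gives $\av{H^0}\le NT$, so \eqref{gron} implies
\begin{equation}\label{typ}
\limsup_{t\to\infty}t^{-1}\av{\ln\|\Phi(t,0)\|}\le-\kappa+24NT<0\qquad\text{for }T\le cN^{-8}.
\end{equation}
In the whole range $T^*\le T\le cN^{-8}$ the ordinary Lyapunov exponent is thus negative, while $\Lambda_2$ is positive.

\section{Breathers in the $\beta$-FPU lattice with heat baths}
\label{sec:breath}

In this section $T\ge T^*$. We set
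\begin{equation}\label{par}
\varepsilon=\exp(-3^{N/2}/9),\quad A=(T/\varepsilon)^{1/3},\quad\alpha=A^{-2},\quad
\sigma=\sqrt{2T/A^5},\quad\delta=\varepsilon^{1/12}.
\end{equation}
Since $T^*=\varepsilon^{1/8}$, we have $A^{-1}\le\varepsilon^{7/24}$. Also $A\sigma=\sqrt{2\varepsilon}$. In the variables $x^0=Aq$ and $s=At$ the equilibrium process obeys
\begin{equation}\label{scaled}
q''=-D^\top\big[\alpha Dq+(Dq)^3\big]-A^{-1}\Gamma q'+\sigma\Gamma B' .
\end{equation}
Here primes on functions denote $d/ds$, the cube is taken componentwise, and $B$ is again a standard Wiener process.

\subsection{The unstable breather}

Let $\phi''=-\phi^3$, $\phi(0)=1$, $\phi'(0)=0$, and let $\tau$ be the period of $\phi$. We use the Sievers--Takeno mode \cite{Sie88}. Its instability \cite{San92}, its existence \cite{Fla95,Yos21,Ari19} and its super-exponential tails in purely quartic lattices \cite{Dey02} are known. Appendix~\ref{app:br} proves the version we need, with constants uniform in $N$.

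\begin{lemma}\label{lem:br}
There is $a\in\mathbb R^N$ with $|a_1|,|a_N|\le\varepsilon$ and $|\rho_i|\le0.6$, where $\rho=Da$, such that the following holds.

(i) Equation \eqref{scaled} without friction and noise has a $\tau$-periodic solution $\bar q$ with $|\bar q_i-a_i\phi|+|\bar q_i'-a_i\phi'|\le C\alpha$.

(ii) Put $k_i(s)=\alpha+3\rho_i^2\phi(s)^2$. The monodromy matrix of $\xi''=-D^\top kD\xi$ over the period $\tau$ has a simple eigenvalue $e^\lambda$ with $c\le\lambda\le C$. All its other eigenvalues have modulus at most $1+C\sqrt\alpha$.
\end{lemma}

\subsection{Thermal fluctuations around the breather}

The noise reaches the center of the breather only through many weak bonds. We therefore measure each displacement on its own scale. Put $\bar k_i=\alpha+\rho_i^2\le1$ and
\[
\ell^+_i=\prod_{j=2}^{i}\bar k_j,\qquad\ell_i^-=\prod_{j=i+1}^{N}\bar k_j,\qquad\ell_i=\max(\ell^+_i,\ell^-_i).
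\]
Then $\ell_1=\ell_N=1$, and for $2\le i\le N$,
\begin{equation}\label{weights}
\bar k_i\ell_{i-1}\le\ell_i,\qquad\bar k_i\ell_i\le\ell_{i-1}.
\end{equation}
Write $q_i-\bar q_i=\sigma\ell_iz_i$ and $Z=(z,z')$. In these variables we use Euclidean norms. The linear equation of Lemma~\ref{lem:br}(ii) becomes $Z'=\mathcal A(s)Z$, and $\|\mathcal A\|\le C$ by \eqref{weights}. Let $L$ be its monodromy matrix, so that $\|L\|\le C$.

For any state with $|Z|\le1/\delta$, Lemma~\ref{lem:br}(i) and \eqref{par} give
\[
|(Dq)_i-\rho_i\phi|\le C\alpha+2\sigma/\delta\le\delta\sqrt\alpha .
\]
Let $u$ and $\tilde u$ be the values of $(Dq)_i$ for two such states. Since $2|\rho_i|\sqrt\alpha\le\bar k_i$,
\begin{equation}\label{rel}
|\alpha+u^2+u\tilde u+\tilde u^2-k_i|\le3\big(2|\rho_i|\delta\sqrt\alpha+\delta^2\alpha\big)\le6\delta\bar k_i .
\end{equation}
Thus even the weakest rigidity changes only by a small fraction of its scale $\bar k_i$. By \eqref{weights} and \eqref{rel}, the exact equation \eqref{scaled} takes the form
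\begin{equation}\label{Z}
dZ=\big[(\mathcal A+\mathcal R)Z+f\big]ds+\mathcal B\,dB,\qquad\|\mathcal R\|+|f|\le C\delta,
\end{equation}
as long as $|Z|\le1/\delta$. The matrix $\mathcal B$ adds unit noises to $z_1'$ and $z_N'$. The term $\mathcal R$ contains the errors \eqref{rel} and the friction $A^{-1}\Gamma$. The term $f$ is the friction force on the breather itself:
\[
|f|=\frac{|\Gamma\bar q'|}{A\sigma}\le\frac{C(\varepsilon+\alpha)}{\sqrt\varepsilon}\le C\delta .
\]
For the same reason, the difference of two solutions in the region $|Z|\le1/\delta$ evolves with a matrix $\mathcal A+\mathcal R$ with $\|\mathcal R\|\le C\delta$. So does a solution of the reduced lattice along such a trajectory.

Let $Q$ be the covariance at time $\tau$ of the solution of $dZ=\mathcal AZ\,ds+\mathcal B\,dB$ with $Z(0)=0$. Appendix~\ref{app:ctrl} proves the following.

\begin{lemma}\label{lem:Q}
$Q\ge e^{-CN^2}$.
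\end{lemma}

Time is divided into blocks of $m=N^4$ periods. The parameter $\delta$ is doubly exponentially small, so $\delta e^{Cm}\le e^{-m}$ for any fixed $C$ and large $N$.

Let $\psi$ be the unit eigenvector of $L$ for $e^\lambda$, and $\Pi$ its spectral projection. If $\zeta_j$ are the other eigenvalues, then $\Pi=\prod_j(L-\zeta_j)/(e^\lambda-\zeta_j)$, so $\|\Pi\|\le C^N$. On $\ker\Pi$, in an orthonormal Schur basis, $L$ is a diagonal matrix of norm at most $1+1/m$ plus a strictly triangular matrix of norm at most $C$. In the expansion of a power of this sum, terms with $2N$ or more triangular factors vanish. Hence
\begin{equation}\label{center}
\|L^j(1-\Pi)\|\le(Cm)^{2N}\le e^{CN^2},\qquad0\le j\le m .
\end{equation}

\subsection{Lifetime of the breather and growth of perturbations}

The next lemma shows that the escape rate from the breather is at most its unstable exponent, up to a small error. For small random perturbations of a hyperbolic fixed point this principle goes back to Kifer \cite{Kif81}. Here the noise is degenerate, almost all directions are neutral, and the dependence on $N$ matters.

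\begin{lemma}\label{lem:life}
Let $r=e^{-C_2N^2}$ with a large absolute constant $C_2$. If $|Z(0)|\le r$, then with probability at least $P_*=e^{-\lambda m-CN^3}$ we have $|Z|\le e^{Cm}$ on $[0,m\tau]$ and $|Z(m\tau)|\le r$.
\end{lemma}

{\it Proof.} Let $Z_{\rm G}$ solve \eqref{Z} with $\mathcal R=0$, $f=0$, and the same initial value and noise. The event $\sup_{s\le m\tau}|B(s)|\le m^2$ fails with probability at most $Ce^{-cm^3}$. On this event Gronwall's inequality, applied up to the first time when $|Z|=1/\delta$, gives $|Z|\le e^{Cm}$ and $|Z-Z_{\rm G}|\le\delta e^{Cm}\le r/2$. In particular that time is not reached within the block. It remains to bound from below the probability that $|Z_{\rm G}(m\tau)|\le r/2$.

This vector is Gaussian, with mean $L^mZ(0)$ and covariance $Q_m=\sum_{j<m}L^jQ(L^j)^\top$. We have $Q_m\ge Q$ and $Q_m\ge L^{m-1}Q(L^{m-1})^\top$. So for $|\xi|\le r/2$,
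\[
\big|Q_m^{-1/2}\big(\xi-L^mZ(0)\big)\big|\le|Q^{-1/2}\xi|+|Q^{-1/2}LZ(0)|\le1
\]
by Lemma~\ref{lem:Q} and the choice of $C_2$.

By \eqref{center}, $\|Q_m\|\le e^{2\lambda m+CN^2}$. On the hyperplane orthogonal to $\psi$ we have $\Pi^\top=0$, so there the quadratic form $Q_m$ is at most $e^{CN^2}$. The minimax principle gives $\det Q_m\le e^{2\lambda m+CN^3}$. The Gaussian density on the ball $|\xi|\le r/2$ is therefore at least $e^{-\lambda m-CN^3}$. This ball has volume at least $e^{-CN^3}$, and the error $Ce^{-cm^3}$ is negligible. $\square$

\begin{lemma}\label{lem:cone}
Let $Y'=(\mathcal A+\mathcal R)Y$ on a block, with $\|\mathcal R\|\le C\delta$. If $Y(0)$ lies in the cone $\mathcal C=\{|(1-\Pi)Y|\le|\Pi Y|\}$, then $Y(m\tau)\in\mathcal C$ and $|\Pi Y(m\tau)|\ge\frac12e^{\lambda m}|\Pi Y(0)|$.
\end{lemma}

{\it Proof.} The propagator over the block differs from $L^m$ by at most $\delta e^{Cm}\le e^{-m}$, and $|Y(0)|\le2|\Pi Y(0)|$. Hence $|\Pi Y(m\tau)|\ge(e^{\lambda m}-1)|\Pi Y(0)|$. By \eqref{center}, $|(1-\Pi)Y(m\tau)|\le e^{CN^2}|\Pi Y(0)|$, which is smaller. $\square$

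Let $\mathcal G_n$ be the event that $|Z(0)|\le r$ and that the conclusion of Lemma~\ref{lem:life} holds on each of the first $n$ blocks. The ball $|Z|\le r$ has positive Gibbs measure. By the Markov property, $\mathcal G_n$ has probability at least $c'P_*^n$.

On $\mathcal G_n$, Lemma~\ref{lem:cone} applies to the solution of the reduced lattice that starts at $\psi$. The passage to the variables $Z$ is a fixed linear map, so at $t=nm\tau/A$,
\[
\av{\|\Phi(t,0)\|^p}\ge c'\big(P_*\,2^{-p}e^{p\lambda m}\big)^n .
\]
Since $m=N^4$, this gives
\[
\Lambda_p\ge\frac A\tau\Big[(p-1)\lambda-\frac{Cp}N\Big].
\]
For $p\ge1+C/N$ with large $C$, the right side is at least $c(p-1)A$. As $A=T^{1/3}\exp(3^{N/2}/27)$, the proof of Theorem~\ref{th1} is complete.

\subsection{Dynamics of process ${\bf x}^1(t)$ above the threshold}

We now prove Theorem~\ref{th2}(b). The idea is that a difference of size $d=\sqrt{\Delta T/T}$ is amplified to a size independent of $d$ with probability about $d$.

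Fix any $t\ge0$ and count the scaled time $s$ from that moment. Let $Z$ describe $X^0$ as before, let $Z+Y$ describe $X$, and put $s_j=jm\tau$. While both processes lie in the region of \eqref{Z},
\begin{equation}\label{Y}
dY=(\mathcal A+\mathcal R)Y\,ds+d\,{\bf e}\,d\widetilde B,
\end{equation}
where ${\bf e}$ is the unit vector along $z_1'$. Let $n$ be the least positive integer such that
\begin{equation}\label{n}
\tfrac12d\,\big(\tfrac12e^{\lambda m}\big)^{n-1}>2\|\Pi\| .
\end{equation}
By Lemma~\ref{lem:exp} there is $H_2$, independent of $t$ and $\Delta T$, such that the event $\{|Z(0)|\le r,\ H(t)\le H_2\}$ has probability at least $c'$. Its intersection with $\mathcal G_n$ has probability at least $c'P_*^n$. We work on this intersection, and condition on the past up to $t$ and on the whole path of $X^0$. The future increments of $\widetilde B$ still form a Wiener process.

{\it Step 1: a control from the left end.} The reduced lattice along $X^0$ is controllable on the first block by a force on the first oscillator. Indeed, in unweighted variables the adjoint system is $\xi'=D^\top\tilde gD\pi$, $\pi'=-\xi+A^{-1}\Gamma\pi$, where the rigidities $\tilde g_i$ are at least $\alpha$. If $\pi_1\equiv0$, then $\xi_1\equiv0$, hence $\pi_2\equiv0$, and so on along the lattice.

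On $\mathcal G_1$ the rigidities are uniformly bounded and uniformly Lipschitz in time, so they lie in a compact set of positive continuous functions. The controllability Gramian is continuous and positive definite on this set. Hence there is a function $h$, depending only on $X^0$, with $h(0)=0$ and $\int h'^2ds\le C'$, such that the force ${\bf e}h'$ steers the reduced lattice from $0$ to $\psi$ during the first block. We keep $h$ constant afterwards. Let $Y^h$ be the process obtained by replacing $\widetilde B$ with $\widetilde B+h$.

{\it Step 2: one of the two processes leaves the neighborhood of $X^0$.} Let $r_0\le1$ be a small number, fixed below. Let $\mathcal E$ be the event $\max_{j\le n}|Y(s_j)|>r_0$, and $\mathcal E^h$ the same event for $Y^h$. Let $\mathcal N$ be the event that $d\cdot\osc\widetilde B\le r_0$ on each of the $n$ blocks. Since $n\le C'\ln(1/d)$ for small $d$, the probability of $\mathcal N$ tends to one as $d\to0$.

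Suppose that $\mathcal N$ occurs but neither $\mathcal E$ nor $\mathcal E^h$ does. For small $d$, equation \eqref{Y} gives $|Y|,|Y^h|\le r_0e^{Cm}$ on all $n$ blocks. The difference $V=Y^h-Y$ starts at zero and satisfies
\[
V'=(\mathcal A+\mathcal R)V+d\,{\bf e}h' ,
\]
with no noise term. Its matrix differs from that of the reduced lattice along $X^0$ by at most $C'r_0$. Hence $|V(s_1)-d\psi|\le C'r_0d$. Fix $r_0$ so small that this forces $V(s_1)\in\mathcal C$ and $|\Pi V(s_1)|\ge d/2$. Lemma~\ref{lem:cone} and \eqref{n} then give $|V(s_n)|>2$. This contradicts $|V(s_n)|\le2r_0$.

The conditional probabilities therefore satisfy $P(\mathcal E)+P(\mathcal E^h)\ge1/2$ for small $d$. The Cameron--Martin formula and the Cauchy--Schwarz inequality give $P(\mathcal E^h)\le C'P(\mathcal E)^{1/2}$. Thus $P(\mathcal E\cap\mathcal N)\ge c'$ for small $d$.

{\it Step 3: the first oscillator.} On $\mathcal E\cap\mathcal N$ take the first $j$ with $|Y(s_j)|>r_0$. If $j=0$, then $H(t)\le H_2$. If $j\ge1$, then $|Y(s_j)|\le e^{Cm}$. In both cases the pair $(X^0,X)$ at time $t_j=t+s_j/A$ lies in a fixed compact set $\mathcal K$ of pairs of distinct states. Removing the conditioning, we get
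\[
\sum_{j=0}^nP\big((X^0,X)(t_j)\in\mathcal K\big)\ge c'P_*^n .
\]
For a pair started in $\mathcal K$, consider $\av{\int_0^1\min(1,[x^1_1]^2)\,dt}$. This is a continuous function of the pair and of $\Delta T$. It is positive at $\Delta T=0$. Otherwise $x_1^1\equiv0$ on $[0,1]$, and \eqref{diff} with $\hat g_i\ge1$ would give $x_2^1\equiv0$, $x_3^1\equiv0$, and so on. By compactness it is at least $c'$ for small $\Delta T$. The Markov property now yields
\[
\sum_{j=0}^n\int_{t_j}^{t_j+1}\av{[x_1^1(u)]^2}du\ge c'P_*^n\qquad\text{for every }t\ge0 .
\]
Averaging over $t$ gives $(n+1)S\ge c'P_*^n$. By \eqref{n}, $n\le C'+\ln(1/d)/(\lambda m-\ln2)$, so $P_*^n\ge c'd^{\,1+C/N}$. For small $\Delta T$, the factor $c'/(n+1)$ is absorbed by increasing $C$. This proves Theorem~\ref{th2}(b).

\section{Conclusions}

The range of validity of the reduction to a harmonic lattice with random rigidities has been determined in the mean-square sense. Its boundary follows the law \eqref{law}, and not a power of $N$. Below it, the reduced lattice is stable and approximates the non-equilibrium process uniformly in time. Above it, the second moment of the reduced lattice grows exponentially, and the estimate $\av{[x_1^1]^2}\sim\Delta T$ fails by a power of $\Delta T$.

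The two bounds have a common origin. The cubic force can attenuate a signal on its way from the center to the ends by $\exp(-C\,3^{N/2})$ at most, and a breather achieves an attenuation of this form. The breather thus fixes the threshold even at temperatures where typical perturbations decay, as \eqref{typ} shows.

These results do not conflict with the simulations of \cite{Ast11}. They concern large $N$, and we have not computed $N_0$. Moreover, the prefactors $c'$ contain the Gibbs weight of a large breather, which direct sampling cannot be expected to reach. The fit $N^{-3}$ presumably describes typical trajectories of short lattices. Our results concern the pathwise difference ${\bf x}^1$, and imply no anomaly in the mean heat flux.

Several questions are not settled here. We have not shown that $\Lambda_2$ changes sign only once between $T_*$ and $T^*$, and we do not determine the threshold for typical trajectories. A single unstable orbit also gives no instability for moments of order $p\le1$.

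\appendix

\section{Dissipation at the lattice ends}
\label{app:diss}

This Appendix proves Lemma~\ref{lem:diss}. Take a nonzero state at time $t_0$. For $\mathsf a>0$ put $\Omega=\max(1,\mathsf a)$. There is a unique $\mathsf a$ for which $\max_i\max(|y_i|/\mathsf a,\,|v_i|/(\mathsf a\Omega))=1$. Put $x=\mathsf aq$, $s=\Omega(t-t_0)$ and $u=Dq$. Without noise the equations become
\begin{equation}\label{A1}
q_i''=F(u_{i+1})-F(u_i)-\Omega^{-1}\gamma_iq_i',\qquad F(u)=\Omega^{-2}(u+\mathsf a^2u^3).
\end{equation}
Both coefficients of $F$ are at most one, and one of them equals one. So on $[-2,2]$ the function $F$ is uniformly Lipschitz and satisfies $|F(u)-F(\tilde u)|\ge|u-\tilde u|^3/16$.

The initial data $(u,q')$ have maximum norm one. By Picard iteration in this norm, there is an absolute $s_0\in(0,1]$ such that $(u,q')$ is analytic and bounded by $2$ in the disc $|s|\le10s_0$. We first prove
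\begin{equation}\label{A2}
\int_0^{s_0}(q_1'^2+q_N'^2)\,ds\ge\eta_0=\exp(-C\,3^{N/2}).
\end{equation}
Norms and oscillations below refer to $[0,s_0]$.

If $w$ is analytic and bounded by $4$ in the disc, and $K\ge2$, then
\begin{equation}\label{A3}
\|w\|_{L^2}\le e^{-K}\quad\Longrightarrow\quad\sup(|w|+|w'|)\le CK^3e^{-K}.
\end{equation}
Indeed, the Taylor polynomial $\mathcal P$ of degree $l=\lceil K\rceil$ approximates $w$ and $w'$ within $Ce^{-K}$. It obeys the inequalities of Nikolskii and Markov, $\sup|\mathcal P|\le Cl\|\mathcal P\|_{L^2}$ and $\sup|\mathcal P'|\le Cl^2\sup|\mathcal P|$.

Suppose that $q_{i-1}'$ and $q_i'$ have $L^2$ norms at most $e^{-K}$, with $K$ large. Then $\osc u_i\le2e^{-K}$. By \eqref{A1} and \eqref{A3}, $\osc F(u_{i+1})\le CK^3e^{-K}$, so $\osc u_{i+1}\le CKe^{-K/3}$. Applying \eqref{A3} to $u_{i+1}-u_{i+1}(0)$, we get
\begin{equation}\label{A4}
\|q_{i+1}'\|_{L^2}\le CK^4e^{-K/3}.
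\end{equation}
Put $K_j=K_0(2\cdot3^j-2^j)$. Then $K_{j+1}-3K_j=2^jK_0$. If the absolute constant $K_0$ is large, \eqref{A4} therefore turns the bound $e^{-K_{j+1}}$ into the bound $e^{-K_j}$, for every $j\ge0$.

Let $n=\lceil N/2\rceil$, and suppose that $q_1'$ and $q_N'$ have norms at most $e^{-K_{n-1}}$. Recall that $q_0=q_{N+1}=0$. Iteration from both ends bounds $\|q_i'\|_{L^2}$ by $e^{-K_j}$ with $j=n-\min(i,N+1-i)$. By \eqref{A3},
\[
\sum_i\sup(|q_i'|+|q_i''|)\le C\sum_{j\ge0}K_j^3e^{-K_j}<\frac1{100}
\]
for large $K_0$. By \eqref{A1}, all the numbers $F(u_i(0))$ then lie within $1/100$ of each other. Since $\sum_iu_i=0$, they are all at most $1/100$ in modulus, and so $|u_i(0)|<1$. Also $|q_i'(0)|<1$. This contradicts the normalization and proves \eqref{A2}.

Now restore the noise. Let $J$ be the interval that starts at $t_0$ and ends either at $t_0+s_0/\Omega$ or when $|W(t)-W(t_0)|$ reaches $\eta_0\mathsf a\Omega$, whichever comes first. By Gronwall's inequality in the maximum norm, on $J$ the scaled solution stays within $C\eta_0$ of the noiseless one. In particular $H\le CN(\mathsf a\Omega)^2$ on $J$.

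In the first case, \eqref{A2} gives $\int_J(v_1^2+v_N^2)\,dt\ge\frac14\eta_0(\mathsf a\Omega)^2/\Omega$. In the second case, $O\ge(\eta_0\mathsf a\Omega)^2$ on $J$. Put $\eta=\eta_0^2/(CN)$, which has the form stated in the lemma, and
\[
U(t)=\int_0^t(v_1^2+v_N^2+O-\eta H)\,ds .
\]
In both cases there is $t_1\in(t_0,t_0+1]$ with $U(t_1)\ge U(t_0)$. This is also true if the state at $t_0$ is zero, because $O>0$ almost surely. Apply it to the last $t_0\le t$ at which $U\ge0$. We find that $U\ge0$ at some point of $[t,t+1]$, which implies Lemma~\ref{lem:diss}.

\section{The breather solution and its multipliers}
\label{app:br}

This Appendix proves Lemma~\ref{lem:br}. For $\alpha=0$, the function $a\phi(s)$ solves the frictionless, noiseless equation if
\begin{equation}\label{B1}
a=D^\top(Da)^3 .
\end{equation}
The linearized equation is $\xi''=-3\phi^2M\xi$, where $M=D^\top{\rm diag}(\rho_i^2)D\ge0$. Note that $Ma=a$.

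{\it Infinite lattice.} We look for $a_i=(-1)^ib_{|i|}$ with $b_0=2u_1^3$ and $b_i=u_i^3+u_{i+1}^3$ for $i\ge1$. This solves \eqref{B1}, with $|\rho_i|=u_i=b_{i-1}+b_i$ for $i\ge1$, if $u$ is a fixed point of the map
\[
u_1\mapsto\sqrt{(1-u_2^3/u_1)/3},\qquad u_i\mapsto u_{i-1}^3+2u_i^3+u_{i+1}^3\quad(i\ge2).
\]
Put $\bar u_2=0.22$ and $\bar u_{i+1}=2\bar u_i^3$. Consider the compact convex subset of $\ell^1$ defined by
\[
0.57\le u_1\le0.58,\qquad0.2\le u_2\le0.22,\qquad0\le u_i\le\bar u_i\quad(i\ge3).
\]
On this set the new $u_1$ lies in $[0.571,0.578]$ and the new $u_2$ lies in $[0.201,0.217]$. For $i\ge3$ the new $u_i$ is at most $\bar u_i/2+3\bar u_i^3\le\bar u_i$. Schauder's theorem gives a fixed point. Since $0.22\sqrt2<1/3$,
\begin{equation}\label{B2}
b_i\le u_{i+1}\le\bar u_{i+1}\le3^{-3^{i-1}},\qquad i\ge1 .
\end{equation}

The trace of $M$ is $4\sum_{i\ge1}u_i^2\le1.542$. The operator commutes with the reflection $i\to-i$, and has the even eigenvector $a$ with eigenvalue one. The odd vector $e_1-e_{-1}$ has Rayleigh quotient $u_1^2+u_2^2\ge0.364$. So $M$ has a second eigenvalue in $[0.364,0.542]$, and the remaining ones sum to at most $0.178$.

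{\it Finite lattice.} We use the Newton--Kantorovich theorem in the following form. Suppose that $\|\mathcal F'(w)^{-1}\|\le C$, that $\mathcal F'$ has Lipschitz constant $C$ on the unit ball around $w$, and that $\|\mathcal F(w)\|$ is below a constant depending only on $C$. Then $\mathcal F$ has a zero within $2C\|\mathcal F(w)\|$ of $w$. Our cubic maps obey such Lipschitz bounds in $\ell^2$ uniformly in $N$, because $\|\cdot\|_\infty\le\|\cdot\|_2$.

Center the infinite profile at site $\lceil N/2\rceil$ and restrict it to $1\le i\le N$. By \eqref{B2}, the end values, the residual of \eqref{B1} and the change of $M$ are all at most $C\cdot3^{-3^{N/2}/9}$. The derivative $1-3M$ has a uniformly bounded inverse, by the spectrum just found. We obtain an exact solution $a$ of \eqref{B1} on the finite lattice. For large $N$ it has $|a_1|,|a_N|\le\varepsilon$, since $\ln3>1$, and $|\rho_i|\le0.6$. Its matrix $M$ has the simple eigenvalue $1$, one eigenvalue in $[0.36,0.55]$, and all others in $[0,0.18]$.

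{\it Multipliers at $\alpha=0$.} In an orthonormal eigenbasis of $M$, the linearized equation splits into the equations
\begin{equation}\label{B3}
\xi''+\nu\phi^2\xi=0,\qquad\nu\in[0,0.54]\cup[1.08,1.65]\cup\{3\}.
\end{equation}
Exactly one value of $\nu$ lies in the middle interval. With $\phi^4$ as the independent variable, \eqref{B3} is hypergeometric. Yoshida \cite{Yos84} used this to compute the monodromy. Over the period $\tau/2$ of $\phi^2$, its trace is
\[
2\sqrt2\cos\Big(\frac\pi4\sqrt{1+8\nu}\Big).
\]
The trace lies in $(-2,2]$ for $0\le\nu<1$, is less than $-2$ for $1<\nu<3$, and equals $-2$ at $\nu=3$. So the monodromy $L_0$ over the period $\tau$ has one pair of eigenvalues $e^{\pm\lambda_0}$ with $c\le\lambda_0\le C$. All other eigenvalues lie on the unit circle.

{\it The harmonic term.} Consider the functions that satisfy $q(-s)=q(s)$ and $q(s+\tau/2)=-q(s)$. For the values of $\nu$ in \eqref{B3}, the operator $d^2/ds^2+\nu\phi^2$ has no kernel in this class. For $\nu\ne3$ this follows from the trace. For $\nu=3$ the solutions are spanned by $\phi'$, which is odd, and $\phi+s\phi'$, which is unbounded. The operator is Fredholm of index zero from the Sobolev space $H^2$ to $L^2$. Its inverse is therefore bounded, uniformly on the compact set of values of $\nu$.

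Apply the Newton--Kantorovich theorem to $\mathcal F(q)=q''+D^\top[\alpha Dq+(Dq)^3]$ at $a\phi$. The residual is at most $C\alpha$. This gives $\bar q$ with $\|\bar q-a\phi\|_{H^2}\le C\alpha$, which proves (i).

The monodromy in (ii) differs from $L_0$ by at most $C\alpha$ in the unweighted Euclidean norm. The matrix $L_0$ is an orthogonal sum of bounded $2\times2$ blocks. For bounded $\zeta$ its resolvent is thus at most $C/{\rm dist}(\zeta,{\rm spec}\,L_0)^2$. Hence all perturbed eigenvalues lie within $C\sqrt\alpha$ of ${\rm spec}\,L_0$. By continuity in $\alpha$, exactly one lies near $e^{\lambda_0}$, and it is real because the matrix is real. This proves (ii).

\section{Control of the lattice from its ends}
\label{app:ctrl}

This Appendix proves Lemma~\ref{lem:Q}. We solve the equations successively along the lattice, a device known in control theory as flatness \cite{Fli95}. With forces $f_1$ and $f_N$ at the ends, the system $Z'=\mathcal AZ$ reads
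\begin{equation}\label{C1}
z_i''=b_i^+z_{i+1}+b_i^-z_{i-1}-(k_i+k_{i+1})z_i+\gamma_if_i .
\end{equation}
Here $z_0=z_{N+1}=0$, $b_i^+=k_{i+1}\ell_{i+1}/\ell_i$ and $b_i^-=k_i\ell_{i-1}/\ell_i$.

The sequence $\ell^+$ decreases and $\ell^-$ increases. So there is an index $1\le i_*<N$ such that $\ell_i=\ell_i^+$ for $i\le i_*$ and $\ell_i=\ell_i^-$ for $i>i_*$. Then $b_i^-=k_i/\bar k_i$ for $2\le i\le i_*$, and $b_i^+=k_{i+1}/\bar k_{i+1}$ for $i_*<i<N$. Each of these ratios is a convex combination of $1$ and $3\phi^2$.

Choose an absolute $\bar s\in(0,\tau)$ such that $\phi$ is analytic and bounded, with ${\rm Re}\,3\phi^2\ge1$, in the disc $|s|\le3\bar s$. In this disc the reciprocals of those ratios are analytic and bounded by an absolute constant. By \eqref{weights}, so are all coefficients of \eqref{C1}.

Fix a unit target vector at time $\tau$, and let $z^{\rm free}$ be the unforced solution that ends there. It is bounded by $C$ in the disc. Take a fixed cutoff $\chi$ on $[0,\bar s]$ that vanishes near $0$, equals one near $\bar s$, and satisfies $|\chi^{(l)}|\le C^{l+1}(l!)^2$. Prescribe $z_i=\chi z_i^{\rm free}$ for $i=i_*$ and $i=i_*+1$. Equations \eqref{C1} then determine in turn $z_{i_*-1},\dots,z_1,f_1$, and likewise $z_{i_*+2},\dots,z_N,f_N$. The resulting solution vanishes near $s=0$ and equals $z^{\rm free}$ near $\bar s$. With zero forces after $\bar s$, it reaches the target.

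To estimate the forces, use the submultiplicative norms $\|w\|_l=\sum_{j\le l}\sup|w^{(j)}|/j!$ on $[0,\bar s]$, with $l\le2N$. The two prescribed functions have norms at most $e^{CN^2}$. By Cauchy's estimates, the coefficients and the reciprocals have norms at most $C^N$. Each of the at most $N$ steps on either side uses two derivatives and multiplies the bound by at most $C^N$. Hence $\|f\|_{L^2}\le e^{CN^2}$.

Let $\Psi(\tau,s)$ be the propagator of $\mathcal A$. For a unit target $\xi$, the Cauchy--Schwarz inequality gives
\[
1=\int_0^\tau\xi^\top\Psi(\tau,s)\mathcal Bf\,ds\le(\xi^\top Q\xi)^{1/2}\|f\|_{L^2}.
\]
This proves Lemma~\ref{lem:Q}.

\end{document}
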